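\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Density and the jump of a c.e.\ set]{Asymptotic density and the jump of a computably enumerable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Downey, Jockusch, and Schupp proved that a c.e.\ degree is nonlow if and only if it contains a c.e.\ set of density $1$ with no computable subset of density $1$. We give a short proof that uses no requirements, restraints, or permitting. From any c.e.\ set $C$ we define explicitly a c.e.\ set $A \equiv_T C$ of density $1$ such that $C' \leq_T B'$ for every $B \subseteq A$ of nonzero density. The same definition yields their theorems on computable subsets of nonzero density and on subsets of high degree.
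\end{abstract}

\maketitle

\section{Introduction}

Generic-case complexity, introduced by Kapovich, Myasnikov, Schupp, and Shpilrain \cite{KMSS}, concerns algorithms that never err and that halt on almost all inputs. The halting set of such an algorithm is c.e., and one may ask whether a computable part of it already contains almost all inputs. Here ``almost all'' has the following meaning.

\begin{defn}
For $A \subseteq \omega$ and $n>0$, put $\rho_n(A) = |A \cap [0,n)|/n$. The \emph{density} of $A$ is $\rho(A) = \lim_n \rho_n(A)$, when the limit exists. A set has \emph{nonzero density} if its density exists and is positive.
\end{defn}

Jockusch and Schupp \cite[Theorem 2.22]{JS} found a c.e.\ set of density $1$ without a computable subset of density $1$. Downey, Jockusch, and Schupp then determined the degrees of such sets. Recall that a degree $\mathbf a$ is \emph{low} if $\mathbf a' = \mathbf 0'$ and \emph{high} if $\mathbf a' \geq \mathbf 0''$.

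\begin{thm}[{\cite[Theorem 1.2 and Corollary 4.4]{DJS}}] \label{main}
For a c.e.\ degree $\mathbf a$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mathbf a$ is not low.
\item[(ii)] Some c.e.\ set of degree $\mathbf a$ has density $1$ and has no computable subset of density $1$.
\item[(iii)] Some c.e.\ set of degree $\mathbf a$ has density $1$ and has no computable subset of nonzero density.
\end{itemize}
\end{thm}

The difficult step is from (i) to (ii). In \cite[Theorem 4.3]{DJS} it is proved by diagonalizing against each possible subset. Every requirement is split into infinitely many subrequirements, which appoint, restrain, and cancel intervals, and which obtain permissions by building a would-be computable approximation to the jump. Hirschfeldt, Jockusch, McNicholl, and Schupp \cite[Theorem 4.2]{HJMS} use the same method for a related result. For (iii), this construction is to be combined with a second one, and \cite{DJS} omits the details.

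We replace both constructions by one definition, which mentions neither the possible subsets nor nonlowness.

\begin{thm} \label{code}
For every c.e.\ set $C$ there is a c.e.\ set $A \equiv_{tt} C$ of density $1$ with the following property: for every $X$, if $A$ has a subset of nonzero density which is co-c.e.\ in $X$, then $C' \leq_T X'$.
\end{thm}

The idea is to leave one gap in $A$ for each $i \in C'$. If the computation $\Phi_i^C(i)$ settles at stage $t$, the gap begins at $2^t$ and has relative length $2^{-i}$. These lengths are summable, so $A$ has density $1$. A set of nonzero density has only finitely many gaps of any fixed relative length, and its jump can find a point beyond them. So the jump of such a subset of $A$ can bound $t$, and thereby decide whether $i \in C'$.

Taking $X = \emptyset$ gives (iii), and hence (ii), for nonlow $C$. It also excludes co-c.e.\ subsets, as the proof of (ii) in \cite{DJS} does. Taking $C = \emptyset'$ gives the theorem \cite[Theorem 4.1]{DJS} that some c.e.\ set of density $1$ has only high subsets of density $1$, which had a third construction of its own.

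Several ingredients come from earlier work. Gaps are used in \cite[Theorem 4.1]{DJS} to force information into the jump of a subset, and the densities at the two ends of a gap are compared in \cite[Theorem 3.18]{DJS}. Direct arguments for nonlow degrees go back to Soare, who showed by an index set argument that each nonlow c.e.\ degree contains a c.e.\ set whose complement is not semilow (\cite[IV.4.10]{S}; see also \cite{CE}). A proof by Soare without permitting for semilow$_{1.5}$ sets is mentioned in \cite[Section 4]{DJS}. The link between lowness and $\emptyset'$-computable bounds on relativized computations is well known; see Zhao \cite{Z} for density versions of it. Our contribution is to place the gaps at the settling stages of the jump computations of $C$, which makes the diagonalization unnecessary. To our knowledge Theorem \ref{code} is new.

Section \ref{approx} proves the easier implication of Theorem \ref{main}, and Section \ref{jump} proves the rest. Beyond basic facts about the jump, the only result we assume is the Limit Lemma.

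\section{Terminology and notation}

Our notation follows \cite{S}. The $i$th Turing functional is $\Phi_i$, and $X' = \{i : \Phi_i^X(i)\downarrow\}$. For a c.e.\ set $A$, we write $A_0 \subseteq A_1 \subseteq \cdots$ for a computable enumeration of $A$ by finite sets. If $\sigma$ is a binary string, $\sigma \prec X$ means that $\sigma$ is an initial segment of the characteristic function of $X$. The \emph{use} of a halting oracle computation is the least number exceeding all its queries. Truth-table reducibility is denoted by $\leq_{tt}$.

The Limit Lemma states that a function $w$ is $X'$-computable if and only if there is an $X$-computable function $g$ with $w(k) = \lim_s g(k,s)$ for all $k$.

\section{Approximating low c.e.\ sets by computable subsets} \label{approx}

We begin with the positive result, in relativized form. The argument is that of \cite[Theorem 3.13 and Corollary 3.14]{DJS}, except that we treat dyadic blocks one at a time and so need no look-ahead. Such blocks are also used in \cite{HJMS}.

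\begin{thm} \label{low}
If $A$ is a c.e.\ set of density $1$ and $A' \leq_T X'$, then $A$ has an $X$-computable subset of density $1$.
\end{thm}

\begin{proof}
Let $I_n = [2^n, 2^{n+1})$. Since $\rho(A)=1$, we have $|I_n \setminus A|/2^n \to 0$. Let $w(k)$ be the least $m$ such that $|I_n \setminus A| \leq 2^{n-k}$ for all $n \geq m$. Then $w \leq_T A' \leq_T X'$, so $w(k) = \lim_s g(k,s)$ for some $X$-computable $g$.

On each block, we enumerate $A$ until it is as large as $g$ currently predicts. That is, let $s(n)$ be the least $s \geq n$ such that
$$(\forall k \leq n)\,[\,g(k,s) \leq n \ \Longrightarrow\ |I_n \setminus A_s| \leq 2^{n-k}\,].$$
For fixed $n$, every sufficiently large $s$ satisfies this condition, by the definition of $w$. Hence $B = \bigcup_n (I_n \cap A_{s(n)})$ is an $X$-computable subset of $A$.

Fix $k$. For all large $n$ we have $k \leq n$ and $g(k,s(n)) = w(k) \leq n$, and so $|I_n \setminus B| \leq 2^{n-k}$. Thus there is a constant $c$ such that, for all $N$ and all $m \in I_N$,
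$$|[0,m) \setminus B| \leq c + \sum_{n \leq N} 2^{n-k} \leq c + 2^{1-k}m.$$
As $k$ is arbitrary, $\rho(B) = 1$.
\end{proof}

\section{Turing degrees, density, and the jump} \label{jump}

Fix a c.e.\ set $C$. If $\Phi_i^{C_s}(i)$ halts within $s$ steps with use $u$, let $\sigma(i,s)$ be the string of length $u$ with $\sigma(i,s) \prec C_s$. Otherwise let $\sigma(i,s)$ be the symbol $*$. The function $\sigma$ is computable.

\begin{defn}
The number $i$ \emph{settles at} $t$ if $t$ is least such that $\sigma(i,s) = \sigma(i,t) \neq *$ for all $s \geq t$. Let $S = \{(i,t) : i \text{ settles at } t\}$.
\end{defn}

The next lemma records two standard facts about computations from a c.e.\ oracle.

\begin{lem} \label{settle}
\begin{itemize}
\item[(i)] $i \in C'$ if and only if $i$ settles at some $t$.
\item[(ii)] $S$ is co-c.e., and $S \leq_{tt} C$.
\end{itemize}
\end{lem}

\begin{proof}
If $\sigma(i,t) \neq *$, then
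\begin{equation} \label{stable}
(\forall s \geq t)\,[\,\sigma(i,s) = \sigma(i,t)\,] \quad \Longleftrightarrow \quad \sigma(i,t) \prec C.
\end{equation}
Indeed, each side is equivalent to $(\forall s \geq t)\,[\,\sigma(i,t) \prec C_s\,]$, because the sets $C_s$ increase to $C$.

If $i$ settles at $t$, then $i \in C'$ by \eqref{stable}. If $i \in C'$, then for all large $s$ the oracle $C_s$ produces the true computation within $s$ steps, so $i$ settles. This proves (i).

For (ii), note that $i$ settles at $t$ exactly when $\sigma(i,t) \neq *$, either $t = 0$ or $\sigma(i,t-1) \neq \sigma(i,t)$, and the two sides of \eqref{stable} hold. The first two conditions are decidable. The left side of \eqref{stable} is $\Pi^0_1$, and the right side is a truth-table question about $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{code}]
Let $J_{i,t} = \{x \in \omega : 2^t < x < 2^t + 2^{t-i}\}$, and define
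$$H = \bigcup_{(i,t) \in S} J_{i,t}, \qquad A = \omega \setminus \bigl(H \cup \{2^n : n \notin C\}\bigr).$$

We first check that $A$ is c.e.\ and $A \equiv_{tt} C$. If $x \in J_{i,t}$, then $i < t < x$. So ``$x \in H$'' is a finite disjunction, computable from $x$, of statements ``$(i,t) \in S$''. By Lemma \ref{settle}(ii), $H$ is co-c.e.\ and $H \leq_{tt} C$. Hence $A$ is c.e.\ and $A \leq_{tt} C$. Since no $J_{i,t}$ contains a power of $2$, we also have $n \in C$ if and only if $2^n \in A$.

Next we show that $\rho(A) = 1$. Let $H_i = J_{i,t}$ if $i$ settles at $t$, and let $H_i = \emptyset$ if $i$ does not settle. The set $J_{i,t}$ has at most $2^{t-i}$ elements, all greater than $2^t$, so $\rho_n(H_i) \leq 2^{-i}$ for every $n > 0$. Since each $H_i$ is finite, for every $k$ we have
$$\limsup_n \rho_n(H) \leq \sum_{i > k} 2^{-i} = 2^{-k}.$$
Thus $H$ has density $0$, as does the set of powers of $2$, and so $\rho(A) = 1$.

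Finally, let $B \subseteq A$ be co-c.e.\ in $X$, with $\rho(B) = d > 0$. Fix $i$. For $t \geq i$ put $m = 2^t + 2^{t-i}$. As $t \to \infty$,
$$\frac{|B \cap [2^t, m)|}{2^t} = (1 + 2^{-i})\rho_m(B) - \rho_{2^t}(B) \ \longrightarrow\ 2^{-i} d > 0.$$
Therefore $B$ meets $J_{i,t} = (2^t,m)$ for all large $t$. Let $b(i)$ be the least $r$ such that $B$ meets $J_{i,t}$ for all $t \geq r$. This condition on $(i,r)$ is $\Pi^0_1$ in $X$, because the sets $J_{i,t}$ are explicitly given finite sets. Hence $b \leq_T X'$.

If $i$ settles at $t$, then $J_{i,t}$ is disjoint from $A$ and so from $B$, which forces $t < b(i)$. By Lemma \ref{settle}(i),
$$i \in C' \quad \Longleftrightarrow \quad (\exists t < b(i))\,[\,(i,t) \in S\,].$$
Since $S \leq_T \emptyset' \leq_T X'$, it follows that $C' \leq_T X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and apply Theorem \ref{code} to a c.e.\ set $C$ of degree $\mathbf a$. If the resulting set $A$ had a computable subset of nonzero density, we would have $C' \leq_T \emptyset'$, contrary to (i). So (iii) holds. Clearly (iii) implies (ii). By Theorem \ref{low} with $X = \emptyset$, (ii) implies (i).
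\end{proof}

The two theorems together determine the degrees of all subsets of $A$ of nonzero density. We use the coding argument of \cite[Corollary 4.2]{DJS}, a result obtained there with Eric Astor.

\begin{cor} \label{spectrum}
Every c.e.\ degree $\mathbf a$ contains a c.e.\ set $A$ of density $1$ such that the following are equivalent for every degree $\mathbf b$:
\begin{itemize}
\item[(i)] $\mathbf b' \geq \mathbf a'$.
\item[(ii)] $A$ has a subset of degree $\mathbf b$ and density $1$.
\item[(iii)] $A$ has a subset of degree $\mathbf b$ and nonzero density.
\end{itemize}
\end{cor}

\begin{proof}
Obtain $A$ by applying Theorem \ref{code} to a c.e.\ set of degree $\mathbf a$. That theorem shows that (iii) implies (i), and (ii) clearly implies (iii).

Assume (i), and let $X$ have degree $\mathbf b$. By Theorem \ref{low}, $A$ has a subset $B \leq_T X$ of density $1$. Since $A$ is infinite and c.e., it contains a computable sequence $r_0 < r_1 < \cdots$ with $r_n \geq 2^n$. The range $R$ of this sequence is computable and has density $0$. So $(B \setminus R) \cup \{r_n : n \in X\}$ is a subset of $A$ of density $1$ which is Turing equivalent to $X$.
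\end{proof}

When $\mathbf a' = \mathbf 0''$, condition (i) says that $\mathbf b$ is high. Thus every high c.e.\ degree contains a c.e.\ set of density $1$ whose subsets of density $1$ occupy exactly the high degrees. This extends \cite[Corollary 4.2]{DJS}, where one such set is constructed.

\end{document}
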